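\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]{\renewcommand{\theinnerass}{#1}\begin{innerass}}{\end{innerass}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\mathfrak{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\infnorm}[1]{\lVert#1\rVert_\infty}

\title{A short proof of bootstrap validity for change-point detection\\ in high-dimensional covariance structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

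\begin{abstract}
Avanesov and Buzun proposed a multiscale test for a break in a high-dimensional precision matrix and showed that its bootstrap thresholds attain the nominal level. We give a short proof of this theorem. No high-dimensional central limit theorem, Gaussian comparison theorem or anti-concentration theorem is quoted. One Lindeberg replacement, carried out over residue classes modulo the narrowest window, handles both the data and the bootstrap sample. Its crude error bound suffices because errors in the thresholds are kept apart from errors in the probabilities. The argument also relaxes the sparsity condition.
\end{abstract}

\section{Introduction}

Connectivity networks in neuroimaging and dependence between assets in finance are described by large covariance or precision matrices, and in both fields one wants to know whether the matrix has changed during the observation period. A test for such a \emph{break} scans the sample and compares the largest discrepancy with a \emph{threshold}. The threshold may come from a limit law \cite{Aue,EK,Jirak} or from resampling \cite{Jirak}.

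The test of Avanesov and Buzun \cite{AB} scans with several window sizes at once and finds a threshold for each size by bootstrap. The thresholds are balanced in the sense of Beran \cite{Beran}; a finite-sample theory of such multiplicity corrections for likelihood ratios is given in \cite{Zhilova}. The main result of \cite{AB}, Theorem 3.1 there, states that the probability of a false alarm tends to the nominal level, even if the dimensionality and the sample length are exponential in a power of the window size.

The proof in \cite{AB} uses seventeen lemmas on top of a high-dimensional central limit theorem \cite{CCK17}, a Gaussian comparison theorem \cite{CCK15,CCK17} and Nazarov's inequality \cite{Nazarov}. We know of no other proof; the companion paper \cite{Av} treats covariance matrices by the same route. On that route the strength of the central limit theorem matters. Its error is multiplied by the number of window sizes, which may be almost $n_-^{1/6}$ when the narrowest window has size $n_-$. The rate $n^{-1/6}$ of \cite{CCK17} is thus just enough, and the more elementary rate $n^{-1/8}$ of \cite{CCK13} is not. Sharper theorems have recently appeared \cite{CCKK,LM}, but quoting them would move the work elsewhere.

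We show that none of these theorems is needed. Our proof
\begin{itemize}
\item consists of four short lemmas, proved from Taylor's formula, a shift of the Gaussian density and textbook moment bounds;
\item uses one deterministic Gaussian law, and no Gaussian vector with random covariance;
\item replaces $s^{1/4}$ by $s^{1/2}$ in the sparsity condition, where $s$ is the size of the calibration sample, and replaces the cube of the number of window sizes by its first power.
\end{itemize}

We work under the hypothesis of no break. The vectors $X_1,\dots,X_N\in\R^p$ are i.i.d.\ and centered, with covariance matrix $\Sigma$ and precision matrix $\Theta=\Sigma^{-1}$. Each row of $\Theta$ has at most $d$ non-zero entries. A fixed set $\I_s\subseteq\{1,\dots,N\}$ of size $s$ is used for calibration, and $s=N$ is allowed.

Section \ref{s:test} recalls the test, and Section \ref{s:main} states the theorem and outlines the argument. Appendix \ref{s:proof} proves a finite-sample version from the four lemmas of Appendices \ref{s:sand}--\ref{s:cov}. Appendix \ref{s:est} verifies the bounds on the lasso-type estimators, which \cite{AB} takes from the literature. Appendix \ref{s:known} states the known results we use.

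\section{The approach of Avanesov and Buzun}\label{s:test}

We write $\infnorm{\cdot}$ for the largest absolute entry of a vector or matrix, and $\overline{Q}$ for the vectorization of a matrix $Q$. Vectors are compared coordinatewise, and a scalar is added to a vector coordinatewise.

\subsection{Definition of the test statistic}

Let $\n$ be a set of $K$ window sizes, with smallest element $n_-$ and largest element $n_+<N/2$. For $n\in\n$ a central point $t\in\mathbb T_n=\{n+1,\dots,N-n+1\}$ has the windows $\I^l_n(t)=\{t-n,\dots,t-1\}$ and $\I^r_n(t)=\{t,\dots,t+n-1\}$. Put $T=\sum_{n\in\n}|\mathbb T_n|\le N^2$.

For a window $\I$ let $\hat\Sigma_\I=|\I|^{-1}\sum_{i\in\I}X_iX_i^T$ and let $\hat\Theta_\I$ be an estimator of $\Theta$ computed on $\I$. The de-sparsified estimator \cite{JG15,JG17} and its residual $r_\I$ are defined by
\begin{equation}\label{e:T}
\hat T_\I=\hat\Theta_\I+\hat\Theta_\I^T-\hat\Theta_\I^T\hat\Sigma_\I\hat\Theta_\I
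=\Theta-\Theta(\hat\Sigma_\I-\Sigma)\Theta+r_\I .
\end{equation}
The matrix $\Theta(\hat\Sigma_\I-\Sigma)\Theta$ is the average over $\I$ of $Z_i=\Theta X_iX_i^T\Theta-\Theta$. Let $\sigma_{uv}^2=\Var Z_{1,uv}$ and let $S$ be the $p^2\times p^2$ diagonal matrix with entries $\sigma_{uv}$. The test is based on $A=(A_n)_{n\in\n}$, where
\[
A_n=\max_{t\in\mathbb T_n}\sqrt{\frac n2}\,\Bigl\|S^{-1}\overline{\bigl(\hat T_{\I^l_n(t)}-\hat T_{\I^r_n(t)}\bigr)}\Bigr\|_\infty .
\]

\subsection{Bootstrap calibration}

For a sequence $y=(y_1,\dots,y_N)$ in $\R^{p^2}$ define $M(y)=(M_n(y))_{n\in\n}$ by
\[
M_n(y)=\max_{t\in\mathbb T_n}\frac1{\sqrt{2n}}\Bigl\|\sum_{i\in\I^l_n(t)}y_i-\sum_{i\in\I^r_n(t)}y_i\Bigr\|_\infty .
\]
Adding the same vector to every $y_i$ does not change $M(y)$.

Let $\hat\Theta$ be an estimator of $\Theta$ computed on $\I_s$, and let $\E_s$ denote the average over $\I_s$. Draw $\varkappa_1,\dots,\varkappa_N$ independently and uniformly from $\I_s$ and put
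\[
X^\flat_i=X_{\varkappa_i}-\E_sX,\qquad
Z_i^\flat=(\hat\Theta X_i^\flat)(\hat\Theta X_i^\flat)^T-\hat\Theta,\qquad
A^\flat=M\bigl((S^{-1}\overline{Z_i^\flat})_{i\le N}\bigr).
\]
With $\P^\flat$ denoting probability given the data, define for $\gamma\in[0,1]$ and a fixed level $\alpha\in(0,1)$
\[
z_n^\flat(\gamma)=\inf\bigl\{z:\P^\flat\{A_n^\flat>z\}\le\gamma\bigr\},\qquad
\alpha^*=\sup\bigl\{\gamma:\P^\flat\{A^\flat\le z^\flat(\gamma)\}\ge1-\alpha\bigr\}.
\]
The vector of thresholds is $x^\flat(\alpha)=z^\flat(\alpha^*)$. A break is reported unless $A\le x^\flat(\alpha)$.

\section{Bootstrap validity}\label{s:main}

The parameters $p,d,s,\n$ and the law of $X_1$ may vary with $N$, while the constants in the assumptions stay fixed. The sign $\lesssim$ hides a factor depending only on these constants and on $\alpha$. Put
\[
\ell=\log(pN),\qquad \omega=\frac{Kd\,\ell^{9}}{\sqrt{\min\{s,n_-\}}}.
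\]

\begin{assumption}{3.1}\label{a:subg}
There is a constant $L$ such that $\E\exp\bigl((a^TX_1/L)^2\bigr)\le2$ for all unit vectors $a$.
\end{assumption}

\begin{assumption}{3.2}\label{a:spec}
The eigenvalues of $\Theta$ are bounded away from zero and infinity, and the $\sigma_{uv}$ are bounded away from zero.
\end{assumption}

For the estimators any one of the next three assumptions is enough. In the first two, $c_0$ is a sufficiently large constant and $n$ is the size of the sample to which the estimator is applied. The methods are recalled in Appendices \ref{s:est} and \ref{s:known}.

\begin{assumption}{3.3.A}\label{a:A}
The estimators are the graphical lasso or an adaptive version of it, with $c_0\sqrt{\log(pT)/n}\le\lambda_n\lesssim\sqrt{\ell/n}$ and $pT\to\infty$. The irrepresentability condition \eqref{e:irr} holds.
\end{assumption}

\begin{assumption}{3.3.B}\label{a:B}
The estimators are thresholded de-sparsified node-wise estimators. The penalty $\lambda_n$ and the cut-off levels lie between $c_0\sqrt{\log(2p)/n}$ and a constant times $\sqrt{\ell/n}$.
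\end{assumption}

\begin{assumption}{3.3.C}\label{a:C}
With probability tending to one, the residuals of all windows and the rows of $\hat\Theta$ satisfy
\begin{equation}\label{e:est}
\max_{\I}\,|\I|\,\infnorm{r_\I}\le d\ell^3,\qquad
\max_u\norm{\hat\Theta_u-\Theta_u}_1\le d\ell^2/\sqrt s .
\end{equation}
\end{assumption}

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:subg} and \ref{a:spec} hold, together with one of Assumptions \ref{a:A}, \ref{a:B}, \ref{a:C}. Suppose that $\omega\to0$, which is the case in particular if
\begin{equation}\label{e:AB}
d=o\left(\frac{\sqrt[4]{\min\{s,n_-^2\}}}{K^3\log^{10}(pN)}\right).
\end{equation}
Then
\[
\P\{\forall n\in\n:A_n\le x_n^\flat(\alpha)\}\to1-\alpha .
\]
Moreover, $F_A(x^\flat(\alpha))=1-\alpha+o_P(1)$, where $F_A$ is the joint distribution function of $A$.
\end{theorem}

\paragraph{Bootstrap validity result discussion}
Condition \eqref{e:AB} is that of \cite[Theorem 3.1]{AB}. The two conclusions are the two readings of the probability in that theorem, with the thresholds random or frozen. Our assumptions make two conventions of \cite{AB} explicit.

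The first is the lower bound on $\sigma_{uv}$. It is used in \cite[Appendix B]{AB}, where $\infnorm{S^{-1}}$ is absorbed into constants. It is condition A4 of \cite{JG17}, and for Gaussian data it follows from the bounded spectrum. It cannot be dropped: let $p=1$, and let $X_1$ be zero with probability $N^{-2}$ and a random sign otherwise. Then $A=0$ with probability at least $1-1/N$, so no non-negative thresholds attain the level $\alpha$.

The second concerns the estimators. They enter the proof in \cite{AB} only through two quoted facts. One is $\max_\I|\I|\,\infnorm{r_\I}=O_P(d\log p)$. The other is that $\hat\Theta$ vanishes where $\Theta$ does and has entrywise error $O_P(\sqrt{\log p/s})$; see Section 2.1 and Definition 3.1 there. As $\ell\to\infty$, these facts imply Assumption \ref{a:C}. So Appendices \ref{s:proof}--\ref{s:cov} prove the whole theorem of \cite{AB} from weaker input.

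Appendix \ref{s:est} supplies that input. The tuning printed in \cite{AB} is $\lambda_n\asymp\sqrt{\log p/n}$. For growing $p$ and the usual large constant, it falls under Assumption \ref{a:B} for every $N$, and under Assumption \ref{a:A} if $\log T=O(\log p)$. For longer samples Assumption \ref{a:A} takes the value required by the proof in \cite{AB}, namely $\lambda_n=8\delta_n/\psi$ with $\delta_n\asymp\sqrt{\log(pT)/n}$ (Lemma H.5 and Appendix B there). Whether the graphical lasso satisfies \eqref{e:est} on such samples with the smaller value is settled neither there nor here.

\paragraph{On-line setting}
The proof never uses the joint law of the calibration sample and the scanned sample. It therefore also covers calibration on an independent batch of $s\le N$ observations. In that case $F_A(x^\flat(\alpha))$ is the conditional probability of no false alarm among the next $N$ points.

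\paragraph{Proof discussion}
We compare both $A$ and $A^\flat$ with $M(\zeta)$ for a single Gaussian sequence $\zeta$. The comparison allows a shift $\eps$ of the thresholds and an error $\eta$ in the probabilities.
\begin{enumerate}
\item The random thresholds are trapped between deterministic ones (Lemma \ref{l:sand}). Sandwiching comes from \cite{SW,AB}. The point of our version is that only $\eta$ is multiplied by $K$, so $\eps$ may be almost as large as $\ell^{-1/2}$.
\item For so large an $\eps$, plain Lindeberg replacement with a smoothed maximum, in the manner of \cite{Chatterjee,CCK13,DZ}, is accurate enough (Lemma \ref{l:lind}). We replace whole residue classes modulo $n_-$. Observations are already grouped in \cite{AB}, but modulo $2n_+$. With the modulus $n_-$ every window is spread almost evenly over all classes.
\item The shift $\eps$ costs $O(\eps\sqrt\ell)$ (Lemma \ref{l:anti}). This is Nazarov's inequality \cite{Nazarov,CCKnote}. We prove it by a finite-shift form of the monotonicity argument of \cite{CCK15}.
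\item The bootstrap summands have nearly the right covariance (Lemma \ref{l:cov}). This follows the triangle inequality of \cite[Appendix G]{AB}.
\end{enumerate}

\appendix

\section{Proof of bootstrap validity result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Condition \eqref{e:AB} gives $\omega\to0$, since $\sqrt[4]{\min\{s,n_-^2\}}\le\sqrt{\min\{s,n_-\}}$. By Lemma \ref{l:est}, Assumption \ref{a:C} holds in all three cases. Now apply the next theorem.
\end{proof}

\begin{theorem}\label{t:fs}
Let Assumptions \ref{a:subg} and \ref{a:spec} hold. For arbitrary estimators, let $\pi$ be the probability that \eqref{e:est} fails. Then, with a constant $C\lesssim1$,
\[
\bigl|\P\{A\le x^\flat(\alpha)\}-(1-\alpha)\bigr|\le C\omega^{1/4}+\pi .
\]
With probability at least $1-\pi-5/(pN)$ the same bound holds for $|F_A(x^\flat(\alpha))-(1-\alpha)|$.
\end{theorem}

\begin{proof}
We may assume that $\omega$ is below a small constant. Since $N\ge\omega^{-2}$, we then have $\ell\ge3$ and $1/(pN)\le\omega$. The vectors $\xi_i=S^{-1}\overline{Z_i}$ are centered and their coordinates have unit variance. Let $\zeta_1,\dots,\zeta_N$ be i.i.d.\ $\mathcal N(0,\Var\xi_1)$ and let $F$ be the distribution function of $M(\zeta)$. Call a random vector $U$ \emph{$(\eps,\eta)$-close} to $F$ if
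\begin{equation}\label{e:close}
F(x-\eps)-\eta\le\P\{U\le x\}\le F(x+\eps)+\eta\qquad\text{for all }x\in[-\infty,\infty]^\n .
\end{equation}

The coordinates of $M(\zeta)$ are maxima of jointly Gaussian standard variables, $2Tp^2$ in all. Hence Lemmas \ref{l:anti} and \ref{l:mom}(a) give, with $\kappa\lesssim\sqrt\ell$,
\begin{equation}\label{e:anti}
F(x+h)\le F(x)+\kappa h\qquad\text{for all }x\in[-\infty,\infty]^\n,\ h>0 .
\end{equation}

Let $\mathcal T$ be the intersection of the event \eqref{e:est} with the event of Lemma \ref{l:cov}, so that $\P(\mathcal T^c)\le\pi+5/(pN)$. Take $\eps=\omega^{1/4}/\sqrt\ell$. Apply Lemma \ref{l:lind}, in both directions, to $\xi$ and $\zeta$. Apply it also to $\xi^\flat$ and $\zeta$ given data in $\mathcal T$, with $\xi^\flat$ as in Lemma \ref{l:cov}. By Lemmas \ref{l:mom}(c) and \ref{l:cov} we may take $B\lesssim\ell$ and $\Delta\lesssim d\ell^4/\sqrt s$ in both cases. Since
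\[
\frac{d\ell^{6}}{\eps^2\sqrt s}+\frac{\ell^{15/2}}{\eps^3\sqrt{n_-}}
=\frac{d\ell^7}{\omega^{1/2}\sqrt s}+\frac{\ell^9}{\omega^{3/4}\sqrt{n_-}}
\le\frac{2\omega^{1/4}}K ,
\]
the vector $M(\xi)$ is $(\eps,\eta)$-close to $F$ for a deterministic $\eta$ with $0<\eta\lesssim\omega^{1/4}/K$. On $\mathcal T$, so is $A^\flat=M(\xi^\flat)$ under $\P^\flat$.

Let $U=A$ if \eqref{e:est} holds, and $U=M(\xi)$ otherwise. By \eqref{e:T}, $\infnorm{U-M(\xi)}\lesssim d\ell^3/\sqrt{n_-}\le\omega/\ell^6$. For small $\omega$ this distance is at most $\eps$, so $U$ is $(2\eps,\eta)$-close to $F$.

Lemma \ref{l:sand} now applies with $2\eps$ in place of $\eps$ and $\rho=(2K+1)\eta+4\kappa\eps\lesssim\omega^{1/4}$. On $\mathcal T$ we have $A=U$ and $x^-\le x^\flat(\alpha)\le x^+$. Therefore
\[
\P\{U\le x^-\}-\P(\mathcal T^c)\le\P\{A\le x^\flat(\alpha)\}\le\P\{U\le x^+\}+\P(\mathcal T^c),
\]
which gives the first claim. The second follows because $F_A(x^-)\le F_A(x^\flat(\alpha))\le F_A(x^+)$ on $\mathcal T$ and $|F_A(x^\pm)-\P\{U\le x^\pm\}|\le\pi$.
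\end{proof}

\section{Sandwiching lemma}\label{s:sand}

\begin{lemma}\label{l:sand}
Let the distribution function $F$ of a random vector $G\in\R^\n$ satisfy \eqref{e:anti}. Let $\eps,\eta>0$ and $\rho=(2K+1)\eta+2\kappa\eps$, and suppose $2\rho<\min\{\alpha,1-\alpha\}$. There are deterministic vectors $x^-,x^+\in[-\infty,\infty]^\n$ such that
\begin{enumerate}
\item[(i)] $|\P\{U\le x^\pm\}-(1-\alpha)|\le3\rho$ for every $U$ that is $(\eps,\eta)$-close to $F$;
\item[(ii)] $x^-\le x^\flat(\alpha)\le x^+$ whenever $A^\flat$ is $(\eps,\eta)$-close to $F$ under $\P^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:anti} the marginals of $G$ are continuous. For $\gamma\in(0,1)$ choose $q_n(\gamma)$ with $\P\{G_n>q_n(\gamma)\}=\gamma$. Put $q_n(\gamma)=\infty$ for $\gamma\le0$ and $q_n(\gamma)=-\infty$ for $\gamma\ge1$. The function $H(\gamma)=F(q(\gamma))$ is non-increasing, with $H(0)=1$ and $H(1)=0$. It is $K$-Lipschitz by the union bound. Define
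\[
z^\pm(\gamma)=q(\gamma\mp2\eta)\pm\eps .
\]
For a close $U$, \eqref{e:close} and \eqref{e:anti} give $\P\{U\le z^+(\gamma)\}\le H(\gamma-2\eta)+2\kappa\eps+\eta\le H(\gamma)+\rho$. Likewise $\P\{U\le z^-(\gamma)\}\ge H(\gamma)-\rho$. Thus
\begin{equation}\label{e:box}
|\P\{U\le x\}-H(\gamma)|\le\rho\qquad\text{whenever }z^-(\gamma)\le x\le z^+(\gamma).
\end{equation}
Choose $0<\gamma_1<\gamma_2<1$ with $H(\gamma_1)=1-\alpha+2\rho$ and $H(\gamma_2)=1-\alpha-2\rho$. Then $x^+=z^+(\gamma_1)$ and $x^-=z^-(\gamma_2)$ satisfy (i).

Suppose that $A^\flat$ is close, and let $\gamma\in(0,1)$. Taking all but one coordinate of $x$ in \eqref{e:close} equal to $\infty$, we get
\[
\P^\flat\{A_n^\flat>z_n^+(\gamma)\}\le\gamma<\P^\flat\{A_n^\flat>z_n^-(\gamma)\};
\]
each inequality is trivial if its threshold is infinite. Hence $z^-(\gamma)\le z^\flat(\gamma)\le z^+(\gamma)$. By \eqref{e:box}, the non-increasing function $\gamma\mapsto\P^\flat\{A^\flat\le z^\flat(\gamma)\}$ is above $1-\alpha$ at $\gamma_1$ and below $1-\alpha$ at $\gamma_2$. So $\gamma_1\le\alpha^*\le\gamma_2$ and
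\[
x^-\le z^\flat(\gamma_2)\le z^\flat(\alpha^*)\le z^\flat(\gamma_1)\le x^+ .\qedhere
\]
\end{proof}

\section{Similarity of joint distributions}\label{s:lind}

For a real random variable $U$ write $|U|_\ell=(\E|U|^\ell)^{1/\ell}$. From here on $\ell\ge3$.

\begin{lemma}\label{l:lind}
Let each of $y$ and $y'$ be a sequence of $N$ i.i.d.\ centered vectors in $\R^{p^2}$, all of whose coordinates have $|\cdot|_\ell\le B$. Suppose $\infnorm{\Var y_1-\Var y_1'}\le\Delta$. Then for all $x\in[-\infty,\infty]^\n$ and $\eps>0$
\[
\P\{M(y)\le x\}-\P\{M(y')\le x+\eps\}\lesssim\frac{\Delta\ell^2}{\eps^2}+\frac{B^3\ell^{9/2}}{\eps^3\sqrt{n_-}} .
\]
\end{lemma}

\begin{proof}
We may assume that $y$ and $y'$ are independent and that no $x_n$ is $-\infty$. Let $j=(n,t,k,\pm)$ run over window sizes, central points, coordinates and signs, which gives $D=2Tp^2\le(pN)^3$ indices, and put $x_j=x_n$. Then $M(y)\le x$ means that
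\[
V_j:=\sum_i w_{ji}\,y_{ik}\le x_j\qquad\text{for all }j,
\]
where $w_{ji}=\pm(2n)^{-1/2}$ for $2n$ consecutive values of $i$ and $w_{ji}=0$ otherwise. Define $V'$ from $y'$ in the same way.

\emph{Smoothing.} Fix a smooth $g:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let $\beta=\log(2D)/\eps\lesssim\ell/\eps$ and
\[
f(v)=g\Bigl(\sum_j e^{\beta(v_j-x_j-\eps)}\Bigr).
\]
Then $f(v)=1$ if all $v_j\le x_j$, and $f(v)=0$ if some $v_j>x_j+\eps$. So it suffices to bound $\E f(V)-\E f(V')$. The derivatives of $g$ vanish unless the inner sum is at most $1$. By the chain rule, the absolute values of all second partial derivatives of $f$ therefore add up to $O(\beta^2)$, and those of all third partial derivatives to $O(\beta^3)$.

\emph{Grouping.} Write $V=V^1+\dots+V^{n_-}$, where $V^a$ collects the terms with $i\equiv a\pmod{n_-}$, and split $V'$ likewise. All these vectors are independent and centered. Among $2n$ consecutive integers at most $3n/n_-$ lie in a given class, so $\sum_{i\equiv a}w_{ji}^2\le3/(2n_-)$ for every $j$. The Cauchy--Schwarz inequality and Lemma \ref{l:mom}(a,b) give, respectively,
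\[
\infnorm{\Var V^a-\Var V'^a}\lesssim\frac\Delta{n_-},\qquad
\E\infnorm{V^a}^3+\E\infnorm{V'^a}^3\lesssim B^3\Bigl(\frac\ell{n_-}\Bigr)^{3/2}.
\]

\emph{Replacement.} Replace $V^a$ by $V'^a$ for $a=1,\dots,n_-$ in turn. At each step expand $f$ to second order around the sum of the other $n_--1$ vectors. The terms of order zero and one have equal expectations. Thus the step changes $\E f$ by at most a constant times $\beta^2\Delta/n_-+\beta^3B^3(\ell/n_-)^{3/2}$. Summing over the $n_-$ steps proves the claim.
\end{proof}

\section{Anti-concentration result}\label{s:anti}

\begin{lemma}\label{l:anti}
Let $V\in\R^D$ be a centered Gaussian vector with unit variances. For all $x\in[-\infty,\infty]^D$ and $h>0$,
\[
\P\{V\le x+h\}-\P\{V\le x\}\le h\,(\E\infnorm V+1).
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is finite and $h\le1$. Write $V_j=a_j^TY$ with unit vectors $a_j$ and a standard Gaussian vector $Y$, and put $\phi(z)=\max_j(a_j^Tz-x_j)$. Partition $\{\phi>0\}$ into sets $E_j$ according to the first index $j$ attaining the maximum. A shift by $ha_j$ raises the $j$-th term by $h$ and every other term by at most $h$, so on $E_j$ it preserves that index. The sets $E_j+ha_j$ are therefore disjoint subsets of $\{\phi>h\}$. Hence
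\[
\P\{\phi(Y)>h\}\ge\sum_j\E\bigl[\mathbf 1_{E_j}(Y)\,e^{-hV_j-h^2/2}\bigr]
\ge\P\{\phi(Y)>0\}-h\,\E\infnorm V-h^2/2,
\]
by the form of the Gaussian density and the inequality $e^{-t}\ge1-t$.
\end{proof}

\section{Covariance of the bootstrap summands}\label{s:cov}

Let $Y_i=\Theta X_i$, so that $\xi_i=S^{-1}\overline{(Y_iY_i^T-\Theta)}$. Define $\hat\xi_i$ by the same formula with $\hat Y_i=\hat\Theta(X_i-\E_sX)$ in place of $Y_i$, and put $\xi_i^\flat=\hat\xi_{\varkappa_i}-\E_s\hat\xi$. Under $\P^\flat$ the vectors $\xi^\flat_i$ are i.i.d.\ and centered. They differ from $S^{-1}\overline{Z_i^\flat}$ by a common vector, so $A^\flat=M(\xi^\flat)$.

\begin{lemma}\label{l:cov}
Let Assumptions \ref{a:subg} and \ref{a:spec} hold and let $\omega\le1$. On an event of probability at least $1-5/(pN)$, the bounds \eqref{e:est} imply
\[
\infnorm{\xi_1^\flat}\lesssim\ell,\qquad\infnorm{\Var^\flat\xi_1^\flat-\Var\xi_1}\lesssim d\ell^4/\sqrt s .
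\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:mom}, each of the following five bounds fails with probability at most $1/(pN)$:
\begin{gather*}
\max_{i\in\I_s}\infnorm{X_i}\lesssim\sqrt\ell,\qquad\max_{i\in\I_s}\infnorm{Y_i}\lesssim\sqrt\ell,\qquad\infnorm{\E_sY}\lesssim\ell/\sqrt s,\\
\infnorm{\E_s\xi}\lesssim\ell^{3/2}/\sqrt s,\qquad\infnorm{\E_s\xi\xi^T-\Var\xi_1}\lesssim\ell^{5/2}/\sqrt s .
\end{gather*}
Suppose they hold, along with \eqref{e:est}. For $i\in\I_s$ the vector $\hat Y_i-Y_i=(\hat\Theta-\Theta)(X_i-\E_sX)-\E_sY$ has entries of size $\lesssim d\ell^{5/2}/\sqrt s\le1$. Consequently $\infnorm{\xi_i}+\infnorm{\hat\xi_i}\lesssim\ell$ and $\infnorm{\hat\xi_i-\xi_i}\lesssim d\ell^3/\sqrt s$. The empirical covariance matrices of $\hat\xi$ and $\xi$ over $\I_s$ thus differ entrywise by $O(d\ell^4/\sqrt s)$. The former is $\Var^\flat\xi_1^\flat$, and the latter is within $O(\ell^3/\sqrt s)$ of $\Var\xi_1$.
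\end{proof}

\section{High-dimensional precision matrix estimation}\label{s:est}

This appendix is independent of the bootstrap argument. It follows the standard analysis of \cite{JG15,JG17} and makes it uniform over windows. That the lasso penalty need not grow with the confidence level was shown in \cite{BLT}.

The node-wise estimator has $u$-th column $\hat b/\hat\tau^2$, where $\hat b$ minimizes $b^T\hat\Sigma b+2\lambda_n\norm b_1$ subject to $b_u=1$, and $\hat\tau^2=\hat b^T\hat\Sigma\hat b+\lambda_n\sum_{v\ne u}|\hat b_v|$. The optimality conditions give $\hat\tau^2=(\hat\Sigma\hat b)_u$. The thresholded estimator is obtained by de-sparsifying this matrix as in \eqref{e:T} and setting to zero every entry whose modulus does not exceed its cut-off level. The levels may be random and may depend on the entry.

\begin{lemma}\label{l:est}
Let Assumptions \ref{a:subg} and \ref{a:spec} hold and let $\omega\to0$. Then each of Assumptions \ref{a:A} and \ref{a:B} implies Assumption \ref{a:C}.
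\end{lemma}

\begin{proof}
The windows and $\I_s$ form at most $2T+1$ samples. For one of them, of size $n$, put $W=\hat\Sigma-\Sigma$, $\delta=C_1\sqrt{\ell/n}$, $\mu=C_1\sqrt{\log(2p)/n}$ and $k=\lceil\ell\rceil$. If the constant $C_1$ is large, then with probability tending to one all the samples satisfy:
\begin{enumerate}
\item[(i)] the entries of $W$, $W\Theta$ and $\Theta W\Theta$ have modulus at most $\delta$;
\item[(ii)] each column of $W\Theta$ and of $\Theta W\Theta$ has fewer than $k$ entries of modulus above $\mu$.
\end{enumerate}
Both follow from Lemma \ref{l:bern} and the union bound. Indeed, a column violating (ii) has inner product at least $k\mu$ with one of at most $(2p)^k$ sign vectors of Euclidean norm $\sqrt k$. This has probability at most $2(2p)^ke^{-c'nk\mu^2}\le2(pN)^{-4}$, where $c'>0$ does not depend on $C_1$. We work on this event, with $N$ large, and use freely that $d\ell^{5/2}/\sqrt n\le\omega\to0$.

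\emph{The residual.} For an estimator $\Theta+Q$, expanding \eqref{e:T} gives
\[
r=-Q^TW\Theta-\Theta WQ-Q^T\Sigma Q-Q^TWQ .
\]
By (i), we get $\infnorm r\lesssim d\ell^{5/2}/n$ as soon as every column $q$ of $Q$ satisfies
\begin{equation}\label{e:col}
\norm q_2\lesssim\ell\sqrt{d/n},\qquad\norm q_1\lesssim d\ell^2/\sqrt n .
\end{equation}
It is therefore enough to show that the error of the estimator in use has the following property, which gives \eqref{e:col} and, as $\ell\to\infty$, both parts of \eqref{e:est}:
\begin{equation}\label{e:sparse}
\text{each row and column has $O(d\ell)$ non-zero entries, all of size $O(\delta)$.}
\end{equation}

\emph{Assumption \ref{a:A}.} By Lemma \ref{l:bern}, $\infnorm W\le\psi\lambda_n/8$ in all samples outside an event of probability $O(p^2T(pT)^{-3})=o(1)$, provided $c_0$ is large. Since $d\lambda_n\to0$, Lemma \ref{l:glasso} gives \eqref{e:sparse}.

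\emph{Assumption \ref{a:B}.} Here $\lambda_n\lesssim\delta\lesssim\sqrt\ell\,\lambda_n$. Let $b$ be the $u$-th column of $\Theta$ divided by $\Theta_{uu}$, and let $h=\hat b-b$. Since $h_u=0$, we have $h^T\Sigma b=0$. Let $J$ consist of the support of $b$ and the indices $v$ with $|(Wb)_v|>\lambda_n/2$. For large $c_0$, (ii) gives $|J|\le d+k\lesssim d\ell$. Comparing the objective at $\hat b$ and at $b$,
\[
h^T\hat\Sigma h+2\lambda_n(\norm{h_{J^c}}_1-\norm{h_J}_1)\le2|h^TWb|\le\lambda_n\norm{h_{J^c}}_1+O(\delta)\norm{h_J}_1 ,
\]
and hence $h^T\hat\Sigma h+\lambda_n\norm h_1\lesssim\delta\sqrt{d\ell}\,\norm h_2$. In particular $\norm h_1\lesssim\ell\sqrt d\,\norm h_2$, so that $h^T\hat\Sigma h\ge h^T\Sigma h-\delta\norm h_1^2\gtrsim\norm h_2^2$. These inequalities show that $h$ satisfies \eqref{e:col}. Moreover,
\[
|\hat\tau^2-1/\Theta_{uu}|=|(Wb+\Sigma h+Wh)_u|\lesssim\ell\sqrt{d/n}.
\]
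As $\norm b_2\lesssim1$ and $\norm b_1\lesssim\sqrt d$, the column error $\hat b/\hat\tau^2-\Theta_{uu}b$ also satisfies \eqref{e:col}. The de-sparsified node-wise estimator is thus $\Theta-\Theta W\Theta+r$ with $\infnorm r\le\mu$. For large $c_0$ the cut-off levels lie between $2\mu$ and $O(\delta)$, so (i), (ii) and the symmetry of $\Theta W\Theta$ give \eqref{e:sparse}.
\end{proof}

\section{Known results}\label{s:known}

\subsection{Moment and tail inequalities}

\begin{lemma}\label{l:mom}
Let $\ell=\log(pN)\ge3$.
\begin{enumerate}
\item[(a)] If $U$ has at most $(pN)^4$ coordinates, each with $|U_j|_\ell\le b$, then $\bigl|\infnorm U\bigr|_\ell\le e^4b$. Moreover, $\infnorm U\le e^5b$ with probability at least $1-1/(pN)$.
\item[(b)] If the $U_i$ are independent and centered with $|U_i|_\ell\le b$, then $|\sum_iw_iU_i|_\ell\le2\sqrt\ell\,b\norm w_2$.
\item[(c)] Under Assumption \ref{a:subg}, a product of $k\le4$ linear forms $a^TX_1$, each with $\norm a_2\lesssim1$, has $|\cdot|_\ell\lesssim\ell^{k/2}$.
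\end{enumerate}
\end{lemma}

\begin{proof}
For (a), bound $\infnorm U^\ell$ by $\sum_j|U_j|^\ell$ and apply Markov's inequality. Part (b) is the Marcinkiewicz--Zygmund bound: symmetrize, then use Khintchine's inequality and the triangle inequality in $L^{\ell/2}$. Part (c) follows from H\"older's inequality and the sub-Gaussian moment bound $|a^TX_1|_{k\ell}\lesssim\sqrt\ell$ \cite[Proposition 2.5.2]{Ver}.
\end{proof}

The remaining two results are used only in Appendix \ref{s:est}.

\begin{lemma}[Bernstein's inequality; {\cite[Lemma 2.7.7 and Corollary 2.8.3]{Ver}}]\label{l:bern}
Let Assumption \ref{a:subg} hold and let $\hat\Sigma=n^{-1}\sum_{i\le n}X_iX_i^T$. There is $c=c(L)>0$ such that for all unit vectors $a,b$ and all $0<t\le1$,
\[
\P\{|a^T(\hat\Sigma-\Sigma)b|\ge t\}\le2e^{-cnt^2}.
\]
\end{lemma}

\subsection{Graphical lasso}

The graphical lasso minimizes $\operatorname{tr}(\Omega\hat\Sigma)-\log\det\Omega+\lambda\sum_{u\ne v}|\Omega_{uv}|$ over positive definite $\Omega$. Let $\mathcal S$ be the support of $\Theta$ and let $\Gamma=\Sigma\otimes\Sigma$. (This is the matrix in \cite{RWRY}, whose theorem \cite{AB} invokes; it is printed in \cite{AB} as $\Theta\otimes\Theta$.) The irrepresentability condition, together with the two norms that enter that theorem, reads
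\begin{equation}\label{e:irr}
\max_{e\notin\mathcal S}\norm{\Gamma_{e\mathcal S}\Gamma_{\mathcal{SS}}^{-1}}_1\le1-\psi,\qquad
\norm\Sigma_{\infty\to\infty}\le\kappa_0,\qquad\norm{\Gamma_{\mathcal{SS}}^{-1}}_{\infty\to\infty}\le\kappa_0 .
\end{equation}
Here $\norm\cdot_{\infty\to\infty}$ is the largest absolute row sum. As in the rates quoted in \cite{AB}, $\psi\in(0,1]$ and $\kappa_0$ are treated as constants.

\begin{lemma}[{\cite[proof of Theorem 1]{RWRY}}]\label{l:glasso}
Under \eqref{e:irr} and Assumption \ref{a:spec} there are constants $c,C>0$ with the following property. If $\infnorm{\hat\Sigma-\Sigma}\le\psi\lambda/8$ and $d\lambda\le c$, then the graphical lasso estimate vanishes outside $\mathcal S$ and differs from $\Theta$ by at most $C\lambda$ in every entry.
\end{lemma}

On $\mathcal S$ that proof uses only that the subgradient of the penalty is bounded by $\lambda$, so the diagonal may be penalized as well. The adaptive versions are not specified in \cite{AB}. They are used there only through this same conclusion, with a reference to \cite{APT}. Accordingly, by an adaptive version we mean any reweighted graphical lasso for which Lemma \ref{l:glasso} holds.

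\end{document}
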